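\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\EAR}{\mathrm{EAR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vtop}{}
\newcommand{\hv}{\bar v}
\newcommand{\dd}{\,d}

\title{Anonymous Pricing with Budgets and Risk Aversion:\\ Sharp Revenue Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For agents with linear utility and regular values, one anonymous price approximates the ex ante optimal revenue from a single item within $\rho\approx2.718$. \citet{FHL19} extended this to budgets and risk aversion by a reduction that multiplies $\rho$ by a single-agent loss. We give a dual framework that avoids the multiplication. For independent private budgets with monotone hazard rate, the bound falls from $3\rho\approx 8.15$ to $2.93$. For budgets that reach their mean with probability at least $1/\kappa$, the worst-case ratio was known to lie between $\Omega(\ln\kappa)$ and about $3.84\kappa$; we show that it is $\kappa+1.841\ldots+o(1)$. For capacitated agents, the bound falls from $(2+\ln\eta)\rho$ to $\ln\eta+4.73$, which is tight up to the additive constant. We also show that the worst-case gap between price posting and the ex ante optimal mechanism for one private-budget agent is exactly $2$, where the best known bound was $3$.
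\end{abstract}

\section{Introduction}

A seller who posts one price to every buyer gives up both competition and discrimination. When utilities are linear and values are regular, she loses at most a factor $\rho\approx2.718$ by doing so, even against the ex ante relaxation of the auction problem \citep{AHNPY}. The guarantee is of most interest when buyers have budgets or dislike risk, since the optimal auction then has no usable description.

\citet{FHL19} proved constant approximations for such buyers. They replace each agent by a linear agent with a similar revenue curve and then invoke the linear bound. This charges the worst single-agent loss on top of the worst loss from anonymity, although the two need not occur in the same market. It leaves the following question.
\begin{quote}
\textsl{How much do budgets and risk aversion add to the loss from anonymous pricing?}
\end{quote}

We answer it without passing through linear agents. We charge the seller a cost $\lambda$ for each sale, and bound her profit from an agent by an integral of that agent's demand over prices above $\lambda$. The revenue of anonymous pricing limits aggregate demand at every price, so these bounds can be summed.

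\paragraph{Main Results.}
Table~\ref{tab} lists the bounds. Values are regular throughout, and budgets are independent of values.

\emph{Private-budget utility.} For budgets with monotone hazard rate (MHR), anonymous pricing is a $2.93$-approximation (Theorem~\ref{thm:mhr}). This is within $8\%$ of the lower bound $\rho$ that holds with no budgets at all. For budgets that reach their mean with probability at least $1/\kappa$, the ratio is at most $\min\{\rho\kappa,\kappa+5\}$, and its worst case is $\kappa+c^*+O(1/\kappa)$, where $c^*\approx1.8414$ is the positive solution of $c+e^{-c}=2$ (Corollary~\ref{cor:kappa}). The lower bound improves exponentially on the previous one.

\emph{A single agent.} Under the same condition on the budget, randomized price posting approximates the whole ex ante revenue curve within $2-1/\kappa$, and this is tight for every $\kappa$. The factor is below $2$ for every budget distribution (Theorem~\ref{thm:single}).

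\emph{Risk-averse utility.} If each agent's capacity is at least a $1/\eta$ fraction of her largest value, the ratio is at most $\ln\eta+4.73$ (Theorem~\ref{thm:risk}). The proof also covers all utilities whose absolute risk aversion is at most the inverse of such a capacity.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & previous upper bound & new upper bound & lower bound\\
\hline
MHR budgets & $3\rho\approx8.15$ & $2.93$ & $\rho$\\
\hline
$\Pr[w\ge\E w]\ge1/\kappa$ & $\sqrt{2(\kappa+1)(\kappa+2)}\,\rho$ & $\kappa+c^*+o(1)$ & $\kappa+c^*-o(1)$ (new)\\
\hline
capacity $\ge\hv/\eta$ & $(2+\ln\eta)\rho$ & $\ln\eta+4.73$ & $\ln\eta$\\
\hline
one agent, any budget & $3$ & $2$ & $2$ (new)\\
\hline
\end{tabular}
\caption{The first three rows compare anonymous pricing with the ex ante relaxation. The last compares the price-posting and ex ante revenue curves of one agent.}
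\label{tab}
\end{table}

\paragraph{Related Work.}
The ratio $\rho$ and the normalization that we use are due to \citet{AHNPY}. Against the optimal auction, the tight ratio for linear agents is about $2.62$ \citep{JLQTX}. \citet{FJ24} study such gaps under weaker forms of regularity. \citet{JL26} treat large markets by splitting agents into many small ones, and our lower bound similarly uses small agents. \citet{JS26} extend the factor $\rho$ to value maximizers.

The closest work is \citet{FHL19}, which proves the previous upper bounds in the first three rows of Table~\ref{tab} and the lower bounds $\Omega(\ln\kappa)$ and $\ln\eta$. It also shows that pricing is a $2$-approximation for one private-budget agent when there is no ex ante constraint. \citet{FHL23} prove the factor $3$ under an ex ante constraint, and their guarantees for sequential pricing and demand-based auctions are proportional to this factor. They also give a factor $e$ for one agent with arbitrary risk aversion, which needs more than regular values. To our knowledge, none of the bounds in Table~\ref{tab} has been improved since.

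We borrow two steps from \citet{FHL19}: letting the seller observe the budget, and a random-price argument that goes back to \citet{DRY}. Comparing a private budget with its mean appears there and in \citet{CGMW}. Optimal mechanisms for one private-budget agent are studied by \citet{CG00} and \citet{DW17}. Capacitated utility was introduced by \citet{FHH13}.

\section{Preliminaries}

One item is for sale to $n$ agents with independent types. Mechanisms are Bayesian incentive compatible and interim individually rational. Payments are non-negative, except in Section~\ref{sec:risk}. We drop the index $i$ when discussing one agent.

\paragraph{Values and utilities.}
An agent's value $v\ge0$ has bounded support with maximum $\hv>0$, and $S(p)=\Pr[v\ge p]$. Let $V(q)=\sup\{p:S(p)\ge q\}$. We always assume that the value is \emph{regular}: $qV(q)$ is concave. Equivalently, $1/S$ is convex on $[0,\infty)$, with $1/0=\infty$. In particular $S$ is continuous on $[0,\hv]$, so the only possible atom is at $\hv$. An agent with budget $w$ has utility $vx$ minus her payment, where $x\in\{0,1\}$ is her allocation, provided the payment is at most $w$. Otherwise her utility is $-\infty$.

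\paragraph{Revenue and profit.}
The \emph{ex ante revenue curve} $R(q)$ is the supremum revenue from one agent over mechanisms that sell with probability at most $q$. The \emph{ex ante relaxation}
\[
\EAR=\sup\Big\{\sum\nolimits_iR_i(q_i):\sum\nolimits_iq_i\le1\Big\}
\]
is an upper bound on the optimal auction revenue $\OPT$. The \emph{profit} at cost $\lambda\ge0$ is $\pi(\lambda)=\sup_q\{R(q)-\lambda q\}$. For every $\lambda\ge0$,
\begin{equation}\label{eq:dual}
\EAR\le\lambda+\sum\nolimits_i\pi_i(\lambda).
\end{equation}

\paragraph{Anonymous pricing.}
At a \emph{per-unit price} $p$, an agent may buy any winning probability $z\in[0,1]$ for the payment $zp$. Her \emph{demand} $D(p)$ is the expected amount she buys, with ties broken towards buying. Write
\[
\pi^P(\lambda)=\sup_{p>\lambda}\,(p-\lambda)D(p),\qquad M=\pi^P(0),\qquad \bar P(q)=\inf_{\lambda\ge0}\{\lambda q+\pi^P(\lambda)\}.
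\]
Thus $M$ is the best price-posting revenue, and $\bar P$ is the least concave non-decreasing majorant of the price-posting revenue curve. Offering the same per-unit price to the agents in turn, until one wins, yields at best
\[
\AP=\sup_p\ p\Big(1-\prod\nolimits_i(1-D_i(p))\Big).
\]
By rescaling money we may assume $\AP=1$. Then $M_i\le1$ for all $i$, and for all $p>1$,
\begin{equation}\label{eq:feas}
\prod_i\frac1{1-D_i(p)}\le\frac p{p-1},\qquad\text{and hence}\qquad\sum_iD_i(p)\le\ln\frac p{p-1}.
\end{equation}

We use one known theorem, and only for the bound $\rho\gamma$ in Theorem~\ref{thm:general}.

\begin{theorem}[{\citealp{AHNPY}; \citealp[Section~4]{FHL19}}]\label{thm:known}
For agents with regular values and public budgets, $\EAR\le\rho\cdot\AP$. The constant $\rho$ is tight even when no budget binds.
\end{theorem}

\section{A Dual Framework}

This section gives two single-agent conditions, each of which bounds $\EAR/\AP$. Neither refers to a utility model, so agents of different kinds may be mixed. The first suits strongly non-linear agents. The second gives better constants for mildly non-linear ones.

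\subsection{Covering Profit by Demand}

For $p,\lambda>1$ define
\[
\psi(p)=\ln\frac p{p-1}-\frac1p>0,\qquad
c(\lambda)=\lambda+\int_\lambda^\infty\psi(p)\dd p=\lambda+1-(\lambda-1)\ln\frac\lambda{\lambda-1}.
\]
The function $c$ is minimized at the point $\lambda^*\approx1.1885$ where $\psi(\lambda^*)=1$. Its minimum is
\[
c^*=1+\frac1{\lambda^*}=\ln\frac{\lambda^*}{\lambda^*-1}\approx1.8414.
\]

\begin{definition}
Let $1<\lambda\le\Lambda$ and $0\le\epsilon<1$. An agent is \emph{$(\lambda,\Lambda,\epsilon)$-covered} if
\[
\pi(\lambda)\le\int_\lambda^\Lambda D(p)\dd p+\frac1{1-\epsilon}\int_\Lambda^\infty\frac\Lambda p\,D(p)\dd p.
\]
\end{definition}

\begin{theorem}\label{thm:cover}
If $\AP=1$ and every agent is $(\lambda,\Lambda,\epsilon)$-covered, then
\[
\EAR\le c(\lambda)+1+\ln\frac\Lambda\lambda+\frac\epsilon{1-\epsilon}\Big(1+\frac1\Lambda\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:feas}, $\sum_iD_i(p)\le1/p+\psi(p)$. Hence \eqref{eq:dual} gives
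\[
\EAR\le\lambda+\ln\frac\Lambda\lambda+\int_\lambda^\Lambda\psi+\frac1{1-\epsilon}\Big(1+\int_\Lambda^\infty\psi\Big).
\]
Finally, $\int_\Lambda^\infty\psi=1-(\Lambda-1)\ln\frac\Lambda{\Lambda-1}\le1/\Lambda$.
\end{proof}

\subsection{Bounding Profit by Tail Revenue}

In the next definition, $T(p)$ should be read as the revenue available from prices that are at least $p$.

\begin{definition}
An agent is \emph{$K$-tame} if there is a non-increasing function $T\ge0$ such that, for all $\lambda,p>0$,
\[
\text{(i) }\pi(\lambda)\le\lambda\int_\lambda^\infty\frac{T(t)}{t^2}\dd t,\qquad
\text{(ii) }T(p)\le KM,\qquad
\text{(iii) }(1-D(p))\,T(p)\le pD(p).
\]
\end{definition}

\begin{theorem}\label{thm:tame}
Let $K>1$ and $1<\lambda\le K/(K-1)$. If every agent is $K$-tame, then $\EAR\le B(K,\lambda)\cdot\AP$, where
\[
B(K,\lambda)=K+\lambda\left(2-K+\ln\lambda+\frac{2K\ln K-\ln(\lambda-1)-K\ln(\lambda+K)}{K+1}\right).
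\]
\end{theorem}

\begin{lemma}\label{lem:pack}
Let $\AP=1$, $K\ge1$ and $p>1$, and suppose that each $T_i(p)$ satisfies (ii) and (iii). Then $\sum_iT_i(p)\le p/(p-1)$. If $K\le p/(p-1)$, then also
\[
\sum\nolimits_iT_i(p)\le K-p+\frac{p^3}{(p-1)(p+K)}.
\]
\end{lemma}

\begin{proof}
Put $t_i=T_i(p)\le K$ and $t=\sum_it_i$. Condition (iii) says $1+t_i/p\le1/(1-D_i(p))$. By \eqref{eq:feas},
\[
1+\frac tp\le\prod_i\Big(1+\frac{t_i}p\Big)\le\frac p{p-1},
\]
which is the first claim. The second claim is equivalent to
\[
\Big(1+\frac Kp\Big)\Big(1+\frac{t-K}p\Big)\le\frac p{p-1}.
\]
If $t\le K$, this follows from $K\le p/(p-1)$. Otherwise let $j$ be the first index with $t_1+\dots+t_j\ge K$, and let $s=t_1+\dots+t_{j-1}$. Since $(K-s)(K-t_j)\ge0$,
\[
\Big(1+\frac sp\Big)\Big(1+\frac{t_j}p\Big)\ge\Big(1+\frac Kp\Big)\Big(1+\frac{s+t_j-K}p\Big).
\]
Merging the remaining factors by $(1+a)(1+b)\ge1+a+b$ gives $\prod_i(1+t_i/p)\ge(1+K/p)(1+(t-K)/p)$.
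\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\AP=1$ and $p_K=K/(K-1)$. Combine \eqref{eq:dual}, condition (i) and Lemma~\ref{lem:pack}, using the second bound of the lemma below $p_K$ and the first above it:
\[
\EAR\le\lambda+\lambda\int_\lambda^{p_K}\Big(\frac K{p^2}-\frac1p+\frac{1}{K+1}\Big(\frac1{p-1}+\frac K{p+K}\Big)\Big)\dd p+\lambda\int_{p_K}^\infty\frac{dp}{p(p-1)}.
\]
The last integral is $\ln K$. Using $p_K-1=1/(K-1)$ and $p_K+K=K^2/(K-1)$, the right side evaluates to $B(K,\lambda)$.
\end{proof}

\section{Public-budget Utility}

An agent with public budget $w$ has demand $D_w(p)=S(p)\min\{1,w/p\}$. Let $\pi_w$ be her profit, and put
\[
T_w(p)=\sup_{t\ge p}\,S(t)\min\{t,w\}.
\]
The first claim below is the Lagrangian form of the public-budget theorem of \citet{FHL19}. We give a new proof, because we need its main ingredient again.

\begin{lemma}\label{lem:public}
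For $\lambda\ge0$ we have $\pi_w(\lambda)=\sup_{p>\lambda}(p-\lambda)D_w(p)$. For $\lambda>0$, this is at most $\lambda\int_\lambda^\infty T_w(p)p^{-2}\dd p$.
\end{lemma}

Profit is zero when $\lambda\ge\hv$, so fix $\lambda<\hv$. Let $g(p)=(p-\lambda)S(p)$, let $p^*\in(\lambda,\hv]$ maximize $g$, and let $\hat g(p)=g(\min\{p,p^*\})$.

\begin{lemma}\label{lem:envelope}
On $(\lambda,\infty)$, we have $\hat g\ge g$ and $\hat g>0$. The function $\hat g$ is concave there, and $p/\hat g(p)$ is convex.
\end{lemma}

\begin{proof}
The two inequalities are immediate. Let $\mathcal K$ be the set of non-zero functions $k(p)=a+b(p-\lambda)$ with $a,b\ge0$ and $k\le1/S$ on $(\lambda,\infty)$. We claim that
\[
\hat g(p)=\min_{k\in\mathcal K}\frac{p-\lambda}{k(p)}.
\]
Each ratio is non-decreasing and at least $g$, so it is at least $\hat g$. For $p\ge p^*$, equality is attained by $k_0(t)=(t-\lambda)/g(p^*)$, which lies in $\mathcal K$ because $p^*$ is a maximizer. For $p<p^*$, let $k$ be a supporting line of $1/S$ at $p$. Its slope is non-negative. Also $k(p)=1/S(p)\ge k_0(p)$ and $k(p^*)\le1/S(p^*)=k_0(p^*)$. As $\lambda<p<p^*$, it follows that $k(\lambda)\ge k_0(\lambda)=0$. So $k\in\mathcal K$, and it attains equality at $p$.

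Each $(p-\lambda)/k(p)$ is concave, and each $pk(p)/(p-\lambda)=a+bp+a\lambda/(p-\lambda)$ is convex. Hence $\hat g$ is a minimum of concave functions, and $p/\hat g(p)$ is a maximum of convex ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:public}]
By the characterization of \citet{Mye81}, the allocation and expected payment of a mechanism are those of a mixture of posted prices. That is, there is a measure $\nu$ on $[0,\hv]$ of mass at most $1$ such that value $v$ wins with probability $\nu([0,v])$ and pays $\int_{[0,v]}t\dd\nu$. This holds at $\hv$ and at all but countably many other values, which carry no probability. The profit is $\int g\dd\nu$, and the budget implies $\int t\dd\nu\le w$.

Delete the mass on $[0,\lambda]$, where $g\le0$. If nothing remains, the profit is at most $0$. Otherwise let $z$ be the remaining mass and $t$ its mean, so that $z\le\min\{1,w/t\}$. By Jensen's inequality the profit is at most $\hat g(t)\min\{1,w/t\}$. This is at most $(p-\lambda)D_w(p)$ for $p=\min\{t,p^*\}$. Conversely, the per-unit price $p$ earns $(p-\lambda)D_w(p)$.

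For the second claim, let $t>\lambda>0$. Then
\[
(t-\lambda)D_w(t)=\lambda\int_\lambda^t\frac{S(t)\min\{t,w\}}{p^2}\dd p\le\lambda\int_\lambda^\infty\frac{T_w(p)}{p^2}\dd p.\qedhere
\]
\end{proof}

\section{Independent Private-budget Utility}

Now the budget $w$ is private, independent of $v$, and has mean $\mu\in(0,\infty)$. Put $m(p)=\E[\min\{p,w\}]$. This function is concave and non-decreasing, and $pD(p)=S(p)m(p)$. An incentive compatible mechanism is in particular incentive compatible among the types of each fixed budget, so
\begin{equation}\label{eq:observe}
\pi(\lambda)\le\E_w[\pi_w(\lambda)].
\end{equation}

\begin{definition}
A budget is \emph{$\gamma$-balanced}, for $\gamma\ge1$, if $m(\mu)\ge\mu/\gamma$.
\end{definition}

Every budget is $\gamma$-balanced for some finite $\gamma$. A public budget is $1$-balanced, and a budget with $\Pr[w\ge\mu]\ge1/\kappa$ is $\kappa$-balanced. By concavity and monotonicity, a $\gamma$-balanced budget satisfies
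\begin{equation}\label{eq:balanced}
m(p)\ge\min\{p,\mu\}/\gamma\qquad\text{for all }p\ge0.
\end{equation}

\subsection{The Tight Bound for a Single Agent}

\begin{theorem}\label{thm:single}
For an agent with a $\gamma$-balanced budget and every $\lambda\ge0$,
\[
\E_w[\pi_w(\lambda)]\le(2-1/\gamma)\,\pi^P(\lambda).
\]
Consequently $R(q)\le(2-1/\gamma)\bar P(q)$ for all $q$. For every $\gamma\ge1$ this factor is tight, even among budgets with $\Pr[w\ge\mu]\ge1/\gamma$.
\end{theorem}

The idea is to separate the value distribution from the budget distribution by a line. What remains is an inequality about the budget alone.

\begin{lemma}\label{lem:line}
Let $w$ be $\gamma$-balanced, and let $\ell(p)=\alpha+\beta p$ satisfy $\ell\ge m$ on $[0,\infty)$. Put $\phi(w)=w/\ell(w)$ for $w>0$, and $\phi(0)=0$. Then $\E[\phi(w)]\le2-1/\gamma$.
\end{lemma}

\begin{proof}
Rescale so that $\mu=1$, and note that $\alpha,\beta\ge0$. If $\alpha=0$, then $\beta\ge m'(0+)=\Pr[w>0]$, so $\E[\phi(w)]\le1$. If $\alpha>0$ and $\alpha+\beta\ge1$, then concavity of $\phi$ gives $\E[\phi(w)]\le\phi(1)\le1$.

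In the remaining case $\alpha>0$ and $\alpha+\beta<1$. Also $\beta>0$, because $m(p)\to1$ as $p\to\infty$. Let $\hat w$ equal $\alpha/(1-\beta)$ with probability $1-\beta$, and $(1-\alpha)/\beta$ with probability $\beta$. Then
\[
\E[\min\{t,\hat w\}]=\min\{t,\ell(t),1\}\ge m(t)\qquad\text{for all }t\ge0.
\]
Since $\phi(w)=\int_0^\infty\min\{t,w\}(-\phi''(t))\dd t$ and $\phi''\le0$,
\[
\E[\phi(w)]\le\E[\phi(\hat w)]=(1-\beta)+(1-\alpha)=2-\ell(1)\le2-m(1)\le2-1/\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We may assume $\lambda<\hv$. For $p\in(\lambda,p^*]$ we have $\hat g(p)m(p)/p=(p-\lambda)D(p)\le\pi^P(\lambda)$. The bound $\hat g(p)m(p)/p\le\pi^P(\lambda)$ persists for $p>p^*$, because $m(p)/p$ is non-increasing. So the function $\pi^P(\lambda)\,p/\hat g(p)$, which is convex by Lemma~\ref{lem:envelope}, lies above the concave function $m$ on $(\lambda,\infty)$. Separating the epigraph of the first from the hypograph of the second gives an affine $\ell$ with
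\[
m\le\ell\ \text{ on }[0,\infty),\qquad \ell(p)\le\pi^P(\lambda)\,p/\hat g(p)\ \text{ on }(\lambda,\infty).
\]
Both $\ell(p)$ and $p/\ell(p)$ are non-decreasing. Hence for every $p>\lambda$ and every $w$,
\[
(p-\lambda)D_w(p)\le\hat g(p)\min\{1,w/p\}\le\pi^P(\lambda)\frac{\min\{p,w\}}{\ell(p)}\le\pi^P(\lambda)\,\phi(w).
\]
Lemmas~\ref{lem:public} and~\ref{lem:line} give the first claim. By \eqref{eq:observe},
\[
R(q)\le\lambda q+\pi(\lambda)\le(2-1/\gamma)\big(\lambda q+\pi^P(\lambda)\big)
\]
for every $\lambda\ge0$, which gives the second. Tightness is shown in Appendix~\ref{apx:single}.
\end{proof}

\subsection{MHR and Light-tailed Budgets}

A budget is \emph{MHR} if $\Pr[w\ge t]$ is log-concave on $[0,\infty)$. Call it \emph{light-tailed} if $m(p)\ge\mu p/(\mu+p)$ for all $p$. We show below that MHR budgets are light-tailed. So are the Pareto budgets with $\Pr[w\ge t]=(1+t/s)^{-k}$ and $k\ge2$, by Bernoulli's inequality.

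\begin{theorem}\label{thm:mhr}
If all budgets are MHR, then $\EAR\le2.93\cdot\AP$. If all budgets are light-tailed, then $\EAR\le2.95\cdot\AP$.
\end{theorem}

We show that such agents are tame, using $T(p)=\E_w[T_w(p)]$.

\begin{lemma}\label{lem:tail}
For any budget distribution and any $p>0$ with $S(p)>0$,
\begin{equation}\label{eq:tail}
\frac1{T(p)}\ge\frac1\mu+\frac{1-S(p)}{pD(p)}.
\end{equation}
If the budget is light-tailed and $\gamma$-balanced, then the agent is $(2-1/\gamma)$-tame with this function $T$.
\end{lemma}

\begin{proof}
Let $s=(1/S(p)-1)/p$. Since $1/S$ is convex and equals $1$ at $0$, we have $S(t)\le1/(1+st)$ for $t\ge p$. Therefore, for $w>0$,
\[
T_w(p)\le\frac w{1+s\max\{p,w\}}=\Big(\frac1w+\frac{sp}{\min\{p,w\}}\Big)^{-1}.
\]
The map $(x,y)\mapsto(1/x+sp/y)^{-1}$, extended by $0$ at the origin, is concave. Jensen's inequality gives $1/T(p)\ge1/\mu+sp/m(p)$, which is \eqref{eq:tail}.

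Condition (i) follows from \eqref{eq:observe} and Lemma~\ref{lem:public}. For (ii), $T(p)\le\E_w[\pi_w(0)]\le(2-1/\gamma)M$ by Theorem~\ref{thm:single}. Condition (iii) is trivial if $S(p)=0$, as then $T(p)=0$. Otherwise, a light tail means $1/m(p)\le1/\mu+1/p$, so \eqref{eq:tail} gives
\[
\frac1{T(p)}\ge\frac1\mu+\frac1{pD(p)}-\frac1{m(p)}\ge\frac{1-D(p)}{pD(p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
A light-tailed budget is $2$-balanced, so the agent is $\frac32$-tame. Theorem~\ref{thm:tame} gives the ratio $B(\frac32,1.3)=2.946\ldots$

For an MHR budget we use a standard estimate. Log-concavity gives $\Pr[w\ge p+t]\le\Pr[w\ge p]\Pr[w\ge t]$. Integrating over $t$ yields $\mu-m(p)\le\mu\,m'(p)$ almost everywhere, and so
\[
m(p)\ge\mu(1-e^{-p/\mu})\ge\frac{\mu p}{\mu+p}.
\]
Thus the budget is light-tailed and $\frac e{e-1}$-balanced, and the agent is $(1+\frac1e)$-tame. The ratio is at most $B(1+\frac1e,1.3)=2.925\ldots$
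\end{proof}

\subsection{General Budget Distributions}

\begin{theorem}\label{thm:general}
If all budgets are $\gamma$-balanced, then
\[
\frac{\EAR}{\AP}\le\min\{\rho\gamma,\ \gamma+5\}\qquad\text{and}\qquad\frac\EAR\AP\le\gamma+c^*+O(e^{-\gamma/40}),
\]
where the implied constant is absolute.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\kappa\ge1$, and consider markets with deterministic values in which every budget satisfies $\Pr[w\ge\mu]\ge1/\kappa$. Over these markets,
\[
\sup\frac\EAR\AP\ge\kappa+\frac\kappa{\kappa+1}\,c^*\qquad\text{and}\qquad\sup\frac\OPT\AP\ge\kappa.
\]
\end{theorem}

\begin{corollary}\label{cor:kappa}
For regular values and independent budgets with $\Pr[w\ge\mu]\ge1/\kappa$, the worst case of $\EAR/\AP$ is $\kappa+c^*+O(1/\kappa)$. The worst case of $\OPT/\AP$ lies in $[\kappa,\kappa+5]$.
\end{corollary}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{apx:lower}. For Theorem~\ref{thm:general} we apply Theorem~\ref{thm:cover} with $\Lambda$ exponential in $\gamma$. An agent whose value rarely reaches $\Lambda$ has demand close to her tail revenue divided by price, at all prices above $\Lambda$. An agent whose value often reaches $\Lambda$ spends at least $\min\{p,\mu\}/\gamma$ over a range of prices of logarithmic length about $\gamma$. In both cases her demand covers her profit. The exact constant $c^*$ needs a third, finer estimate for small budgets.

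\begin{lemma}\label{lem:cap}
We always have $\pi(\lambda)\le\mu$. If $M\le1$ and $\mu\ge1$, then $\pi(\lambda)\le2-1/\mu$.
\end{lemma}

\begin{proof}
Payments never exceed budgets, which gives the first claim. For the second we use the random-price argument. The function $h_w(q)=\min\{qV(q),qw\}$ is concave and non-negative on $(0,1]$, so Lemma~\ref{lem:public} gives $\pi_w(\lambda)\le\sup h_w\le2\int_0^1h_w$. Since $q\le S(V(q))$, we have $\E_w[h_w(q)]=q\,m(V(q))\le\min\{q\mu,M\}$. Hence
\[
\pi(\lambda)\le2\int_0^1\min\{q\mu,1\}\dd q=2-1/\mu.\qedhere
\]
\end{proof}

\begin{lemma}[Large and small tails]\label{lem:cases}
Let the budget be $\gamma$-balanced, let $1<\lambda\le b\le\Lambda$, and let $0<\epsilon<1$.
\begin{enumerate}
\item[(a)] If $S(\Lambda)\le\epsilon$, then the agent is $(\lambda,\Lambda,\epsilon)$-covered.
\item[(b)] If $S(\Lambda)>\epsilon$, then $\displaystyle\int_\lambda^\Lambda D(p)\dd p\ge\frac{\min\{b,\mu\}}\gamma\ln\frac{\epsilon\Lambda}b$.
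\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $D_w$ is non-increasing, every price $t>\lambda$ satisfies
\[
(t-\lambda)D_w(t)\le\int_\lambda^\Lambda D_w(p)\dd p+(t-\Lambda)^+D_w(t).
\]
Take the supremum over $t$ and the expectation over $w$. Lemma~\ref{lem:public}, used at costs $\lambda$ and $\Lambda$, gives
\[
\pi(\lambda)\le\int_\lambda^\Lambda D(p)\dd p+\Lambda\int_\Lambda^\infty\frac{T(p)}{p^2}\dd p.
\]
For $p\ge\Lambda$ we have $S(p)\le\epsilon$, so $T(p)\le pD(p)/(1-\epsilon)$ by \eqref{eq:tail}.

(b) Let $s=(1/\epsilon-1)/\Lambda$. Convexity of $1/S$ gives $S(p)\ge1/(1+sp)$ on $[0,\Lambda]$. By \eqref{eq:balanced},
\[
\int_b^\Lambda D(p)\dd p\ge\frac{\min\{b,\mu\}}\gamma\int_b^\Lambda\frac{dp}{p(1+sp)}
=\frac{\min\{b,\mu\}}\gamma\ln\frac{\Lambda(1+sb)}{b(1+s\Lambda)},
\]
and $1+s\Lambda=1/\epsilon$.
\end{proof}

\begin{lemma}[Small budgets]\label{lem:small}
Let $\lambda>1$. If the budget is $\gamma$-balanced and $\mu\le\lambda$, then the agent is $(\lambda,\lambda e^{\gamma-1},0)$-covered.
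\end{lemma}

\begin{proof}
Put $\Lambda=\lambda e^{\gamma-1}$ and $\omega(p)=\min\{1,\Lambda/p\}$. A type $(v,w)$ who wins with probability $x$ pays at most $\min\{vx,w\}$ in expectation. Her contribution to profit is therefore at most $(1-\lambda/v)^+\min\{v,w\}$, and
\[
\pi(\lambda)\le\E_v\Big[(v-\lambda)^+\frac{m(v)}v\Big].
\]
For $\lambda\le p\le v$, concavity gives $m(p)\ge m(v)p/v$, and \eqref{eq:balanced} gives $m(p)\ge\mu/\gamma\ge m(v)/\gamma$. Hence
\[
\int_\lambda^\infty\omega(p)D(p)\dd p\ge\E_v\Big[\mathbf 1_{v>\lambda}\,\Phi(v)\frac{m(v)}v\Big],
\qquad\Phi(v)=\int_\lambda^v\omega(p)\max\Big\{1,\frac v{\gamma p}\Big\}\dd p.
\]
It suffices to show that $\Phi(v)\ge v-\lambda$, and for this that $\Phi'\ge1$. We have
\[
\Phi'(v)=\omega(v)+\frac1\gamma\int_\lambda^{\max\{\lambda,v/\gamma\}}\frac{\omega(p)}p\dd p.
\]
For $v\le\Lambda$ the first term is $1$. For $v>\Lambda$, note that $v/\gamma>\lambda$ because $e^{\gamma-1}\ge\gamma$. Put $z=\gamma\Lambda/v$, so that $\omega(v)=z/\gamma$. If $z\ge1$, the integral is $\gamma-1-\ln z$, and $\Phi'(v)=1+(z-1-\ln z)/\gamma\ge1$. If $z<1$, the integral is $\gamma-z$, and $\Phi'(v)=1$.
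\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\AP=1$.

\emph{The bound $\gamma+5$.} Take $\lambda=b=2$, $\epsilon=2/5$ and $\Lambda=5e^\gamma$. In case (b) of Lemma~\ref{lem:cases} we get $\int_\lambda^\Lambda D\ge\min\{2,\mu\}$, which is at least $\pi(\lambda)$ by Lemma~\ref{lem:cap}. So every agent is $(\lambda,\Lambda,\epsilon)$-covered. Theorem~\ref{thm:cover} gives
\[
\EAR\le(3-\ln2)+1+\gamma+\ln\tfrac52+\tfrac23\big(1+\tfrac1{5e}\big)<\gamma+4.94.
\]

\emph{The asymptotic bound.} Take $\lambda=\lambda^*$, $b=3$, $\Lambda=\lambda^*e^{\gamma-1}$ and $\epsilon=(3e/\lambda^*)e^{-\gamma/40}$. By the previous bound we may assume that $\gamma$ is large enough for $\epsilon\le1/2$, and then $\Lambda\ge b$. Agents with $\mu\le\lambda^*$ are $(\lambda,\Lambda,\epsilon)$-covered by Lemma~\ref{lem:small}, and agents with $S(\Lambda)\le\epsilon$ by Lemma~\ref{lem:cases}(a). For any other agent, Lemma~\ref{lem:cases}(b) gives $\int_\lambda^\Lambda D\ge\frac{39}{40}\min\{3,\mu\}$. Since $(1-1/\lambda^*)^2>1/40$ and $\mu>\lambda^*$,
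\[
\pi(\lambda)\le2-\frac1\mu=\mu\Big(1-\Big(1-\frac1\mu\Big)^2\Big)\le\frac{39}{40}\,\mu.
\]
Also $\pi(\lambda)\le2<\frac{39}{40}\cdot3$. So this agent is covered as well, and Theorem~\ref{thm:cover} gives $\EAR\le c^*+\gamma+4\epsilon$.

\emph{The bound $\rho\gamma$.} Given a single-agent mechanism, average its allocation and expected payment over $w$, for each value $v$. The result is incentive compatible and individually rational, and charges at most $\mu$. Its revenue and sale probability are unchanged. So replacing each budget by the public budget $\mu_i$ does not decrease $\EAR$. By \eqref{eq:balanced}, the new demands $\tilde D_i$ satisfy $D_i\ge\tilde D_i/\gamma$. The function $t\mapsto1-\prod_i(1-t\tilde D_i(p))$ is concave on $[0,1]$ and vanishes at $0$, so the replacement multiplies $\AP$ by at most $\gamma$. Now apply Theorem~\ref{thm:known}.
\end{proof}

\section{Risk-averse Utility}\label{sec:risk}

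Here an agent's utility is $u(y)$, where $y$ is $vx$ minus her payment. Following \citet{FHH13} and \citet{FHL19}, the benchmark ranges over \emph{pointwise individually rational} mechanisms: a loser pays nothing, and a winner pays at most her reported value. A winner's payment may be negative.

\begin{definition}
A concave non-decreasing $u$ is \emph{$C$-tolerant} if $u(0)=0$, $u(y)\le y$ for all $y$, and the right derivative satisfies $u'(y)\ge1-u(y)/C$ for all $y\ge0$.
\end{definition}

The capacitated utility $\min\{y,C\}$ is $C$-tolerant. So is any smooth, increasing, concave $u$ with $u(0)=0$, $u'(0)=1$ and absolute risk aversion $-u''/u'\le1/C$, since then $u'+u/C$ is non-decreasing. Buying probability $z$ at per-unit price $p$ gives utility at most $u(z(v-p))$, with equality for $z\in\{0,1\}$. Hence $D=S$.

\begin{theorem}\label{thm:risk}
Let $\eta\ge1$. If each agent $i$ has a $C_i$-tolerant utility with $C_i\ge\hv_i/\eta$, then $\EAR\le(\ln\eta+4.73)\cdot\AP$.
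\end{theorem}

One capacitated agent with an equal-revenue value already gives the ratio $\ln\eta$ \citep[Section~6]{FHL19}, so only the additive constant can be improved. The next lemma takes the place of the two-price characterization of \citet{FHH13}.

\begin{lemma}\label{lem:risk}
For an agent with a $C$-tolerant utility and $0<\lambda<\hv$,
\[
\pi(\lambda)\le\max_p\,(p-\lambda)S(p)+\int_\lambda^{\hv}S(p)\min\{1,p/C\}\dd p.
\]
\end{lemma}

\begin{proof}
Let $x(v)$ and $U(v)\ge0$ be the winning probability and expected utility of value $v$. Since $u(y)\le y$, her expected payment is at most $vx(v)-U(v)$. Values below $\lambda$ thus contribute no positive profit. Let $a$ be the larger of $\lambda$ and the least value in the support.

When value $v$ wins, her surplus $y$ is non-negative. Value $v+\delta$ can report $v$, so
\[
U(v+\delta)-U(v)\ge\E\big[(u(y+\delta)-u(y))\mathbf 1_{\rm win}\big].
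\]
Thus $U$ is non-decreasing, and by Fatou's lemma $U'\ge x-U/C$ almost everywhere. The non-decreasing function $e^{v/C}U(v)$ therefore has derivative at least $e^{v/C}x(v)$, which gives
\[
U(v)\ge\int_a^vx(t)e^{-(v-t)/C}\dd t\ge\int_a^vx(t)\dd t-\int_a^v\big(1-e^{-(p-a)/C}\big)\dd p.
\]
The last step uses $x\le1$ and the substitution $p=a+v-t$. So the profit from a value $v\ge a$ is at most
\[
\Big((v-\lambda)x(v)-\int_a^vx(t)\dd t\Big)+\int_\lambda^v\min\{1,p/C\}\dd p.
\]
The expectation of the second term is at most the integral in the lemma. With $g(t)=(t-\lambda)S(t)$, the expectation of the first term over $v\ge a$ is
\[
\int_a^{\hv}x(t)(-g'(t))\dd t+x(\hv)g(\hv).
\]
Convexity of $1/S$ makes $g$ unimodal on $[a,\hv]$. As $0\le x\le1$, the last expression is at most $\max g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
Let $\AP=1$ and $\lambda=1.6$. Agents with $\hv\le\lambda$ have zero profit. For each agent put $T(p)=\sup_{t\ge p}tS(t)$. This is the tail revenue of a linear agent with the same value and the public budget $\hv$, who has the same demand. That budget is light-tailed and $1$-balanced. So Lemmas~\ref{lem:tail} and~\ref{lem:pack}, with $K=1$, give
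\[
\sum\nolimits_iT_i(p)\le1+\frac p{p^2-1}\qquad(p>1).
\]

By Lemma~\ref{lem:public}, the first term in Lemma~\ref{lem:risk} is at most $\lambda\int_\lambda^\infty T(p)p^{-2}\dd p$. The second is at most the integral of $T$ against the weight $\min\{1/p,1/C\}$ on $[\lambda,\eta C]$. This weight is at most $1/p$, and its total mass is at most $1+\ln\eta$. Since $T$ is non-increasing, moving the mass as far left as these two constraints allow only increases the integral. So the second term is at most $\int_\lambda^{e\eta\lambda}T(p)p^{-1}\dd p$. This range is the same for all agents, whatever their capacities. Summing in \eqref{eq:dual},
\[
\EAR\le\lambda+\Big(1+\frac\lambda2\ln\frac{\lambda^2}{\lambda^2-1}\Big)+\Big(1+\ln\eta+\frac12\ln\frac{\lambda+1}{\lambda-1}\Big)=\ln\eta+4.729\ldots\qedhere
\]
\end{proof}

\section{Conclusions}

For independent private budgets and for bounded risk aversion, anonymous pricing loses a term that measures the non-linearity plus an absolute constant. We have determined the leading term in both models, and the limiting constant for budgets. We have not determined the exact ratio for MHR budgets, which lies between $\rho$ and $2.93$. Our upper bounds for budgets use no incentive constraints between different budget levels, and those constraints may be needed to decide whether the answer is $\rho$.

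\appendix

\section{Tightness of Theorem~\ref{thm:single}}\label{apx:single}

Let $\theta=1/\gamma$ and let $H>1$ be large. The budget is $1$ with probability $\theta$, is $H$ with probability $(1-\theta)/H$, and is $0$ otherwise. Then $\mu=1$ and $\Pr[w\ge\mu]\ge1/\gamma$. The value has
\[
S(p)=\frac\theta{\theta+(1-\theta)p/H}\quad\text{on }[0,H],
\]
and $S(p)=0$ for $p>H$, so it is regular. Since $m(p)\le\theta+(1-\theta)p/H$, every per-unit price earns at most $\theta$. Hence $\bar P(1)\le\theta$.

Now offer two options: win with probability $1/\sqrt H$ for the payment $1$, or win surely for the payment $H-\sqrt H+1$. Types with $w=1$ can afford only the first, and they take it when $v\ge\sqrt H$. The type $v=w=H$ has probability $\theta(1-\theta)/H$. She is indifferent between the options, and we assign her the second. Therefore
\[
R(1)\ge\theta\,S(\sqrt H)+\theta(1-\theta)\Big(1-\frac1{\sqrt H}\Big),
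\]
which tends to $\theta(2-\theta)$ as $H\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{apx:lower}

Let $\theta=1/\kappa$. For $0<a\le1<v$, let $A(v,a)$ be the agent with deterministic value $v$ whose budget is $a$ with probability $\theta$, is $v$ with probability $(1-\theta)a/v$, and is $0$ otherwise. Her mean budget is $a$, which she reaches with probability at least $1/\kappa$. The per-unit price $v$ earns $a$ from her and sells with probability $a/v$. At a price $p>1$ her demand is
\[
D(p)=a\Big(\frac\theta p+\frac{1-\theta}v\Big)\mathbf 1_{p\le v}\le a.
\]
All three quantities are linear in $a$. So we describe a market by a measure $\sigma$ on values, in which $A(v,a)$ contributes mass $a$ at $v$. Offering each agent her value earns the total mass $|\sigma|$. The total sale probability of these offers, and the aggregate demand at a common price $p>1$, are
\[
Q(\sigma)=\int\frac{d\sigma(v)}v,\qquad d_\sigma(p)=\int_{[p,\infty)}\Big(\frac\theta p+\frac{1-\theta}v\Big)\dd\sigma(v).
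\]

\paragraph{High values.}
Let $N\ge\kappa$ and $\xi=2\kappa/N$. Let $\sigma_1$ put mass $\kappa/N$ on each of $2,4,\dots,2^N$. Then
\[
|\sigma_1|=\kappa,\qquad Q(\sigma_1)\le\xi,\qquad d_{\sigma_1}(p)\le(1+\xi)/p.
\]
Consider the market of the agents $A(2^j,\kappa/N)$. By the union bound, $\AP\le1+\xi$. Offering each agent her value in turn earns at least $(1-\xi)\kappa$. Letting $N\to\infty$ proves the claim about $\OPT$.

\paragraph{Low values.}
The high values use up the term $1/p$ in $\ln\frac p{p-1}=\frac1p+\psi(p)$, and we now fill in $\psi$. Define $\tau$ on $(1,\infty)$ by
\[
\tau([v,\infty))=\sum_{k\ge1}\frac{v^{-k}}{k+\theta}.
\]
Integrating term by term,
\[
\int_{[p,\infty)}\frac{d\tau(v)}v=\sum_{k\ge1}\frac{k\,p^{-k-1}}{(k+\theta)(k+1)}\le\psi(p),
\qquad d_\tau(p)=\sum_{k\ge1}\frac{p^{-k-1}}{k+1}=\psi(p).
\]
Let $\sigma_2$ be the restriction of $\tau$ to $[\lambda^*,\infty)$. Then $d_{\sigma_2}\le\psi$ and $Q(\sigma_2)\le\psi(\lambda^*)=1$. Since $k+\theta\le k(1+\theta)$,
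\[
|\sigma_2|\ge\frac1{1+\theta}\ln\frac{\lambda^*}{\lambda^*-1}=\frac\kappa{\kappa+1}\,c^*.
\]

\paragraph{A finite market.}
The measure $\sigma=\sigma_1+\sigma_2$ has $Q(\sigma)\le1+\xi$ and $d_\sigma(p)\le(1+\xi)\ln\frac p{p-1}$. Truncate it to a bounded interval, losing mass at most $\xi$. Round each value down to the grid $\{\lambda^*(1+\xi)^j:j\ge0\}$, which increases $Q$ and $d$ by a factor of at most $1+\xi$. Then multiply the measure by $(1+\xi)^{-3}$. The result is finitely supported, with
\[
Q\le1\qquad\text{and}\qquad(1+\xi)\,d(p)\le\ln\frac p{p-1}\quad(p>1).
\]
Split its atoms among agents $A(v,a)$, with $a$ so small that $-\ln(1-z)\le(1+\xi)z$ for $0\le z\le a$. Then $\prod_i(1-D_i(p))\ge1-1/p$ for all $p>1$, so $\AP\le1$. Offering each agent her value is ex ante feasible, so
\[
\EAR\ge(1+\xi)^{-3}\Big(\kappa+\frac\kappa{\kappa+1}\,c^*-\xi\Big).
\]
Letting $N\to\infty$ completes the proof. \qed

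\end{document}
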